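\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\quad #1.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\AD}{\mathfrak{Ad}}
\newcommand{\gA}{\mathcal A}
\newcommand{\gC}{\mathcal C}
\newcommand{\gH}{\mathcal H}
\newcommand{\gS}{\mathcal S}
\newcommand{\ap}{\alpha}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Shi}{\mathrm{Shi}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}
\title{Counting ad-nilpotent ideals by their normalizers}
\author{Claude}
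\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Throughout, $\g$ is a simple Lie algebra of rank $n$ over $\mathbb C$, with a Borel
subalgebra $\be$, simple roots $\Pi=\{\ap_1,\dots,\ap_n\}$, and Weyl group $W$.
The {\sf ad}-\emph{nilpotent ideals} are the $\be$-submodules of $[\be,\be]$. The
normalizer of such an ideal is a standard parabolic subalgebra $\p(J)$, where
$J\subset\Pi$ is the set of simple roots of its Levi subalgebra. Our aim is to count
the ideals with a prescribed normalizer.

Panyushev \cite{P} described $J$ in three ways: by the weight of the ideal, by its
minimal and maximal elements in the affine Weyl group, and by the walls of its Shi
region. Write the highest root as $\theta=\sum c_i\ap_i$, put $c_0=1$, and let $f$ be
the index of connection. He deduced that the number of ideals with normalizer $\be$ is
\[
\frac1f\,[x]\prod_{i=0}^n\Bigl(\frac{x^{-c_i}}{1-x^{c_i}}-1\Bigr),
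\]
the factor $1/f$ being checked case by case, and he treated all $J$ for
$\mathfrak{sl}_{n+1}$ and $\mathfrak{sp}_{2n}$. He asked for a characterization of the
weights of ideals. He also asked for a closed formula for the number $N_J$ of regions
into which the Shi arrangement cuts a face $\gC_J$ of the Weyl chamber; this is the
number of ideals normalized by $\p(J)$. Righi found $N_J$ type by type, using diagrams
for the classical algebras \cite{R1} and a computer for the exceptional ones \cite{R2}.

We work with the geometric chains of $m$ ideals introduced by Athanasiadis \cite{A05};
single ideals form the case $m=1$. Put $\ap_0=-\theta$. For $K\subset\{0,\dots,n\}$,
write $K\sim J$ if $\{\ap_i\mid i\in K\}$ is $W$-conjugate to $J$. We prove, without
using the classification, that the number of chains whose normalizer has a Levi
subalgebra conjugate to that of $\p(J)$ equals
\[
\frac1f\,[x]\sum_{K\sim J}\ \prod_{i\notin K}\Bigl(\frac{x^{-mc_i}}{1-x^{c_i}}-1\Bigr).
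\]
Panyushev's formula is the case $J=\varnothing$, $m=1$. Theorem~\ref{main} also keeps
track of the generators and covers the strictly positive and minimax chains.

For an individual $J$, let $N_J(m)$ be the number of chains normalized by $\p(J)$. We
show that $N_J$ is a quasi-polynomial whose values at negative integers count, up to
sign, the strictly positive chains (Theorem~\ref{recip}). For the classical algebras we
compute $N_J(m)$ for all $J$ and $m$ (Theorem~\ref{class}), which extends Righi's
enumeration. For an individual $J$ in an exceptional algebra we obtain only a sum of
Ehrhart functions, not a closed formula.

The description by walls has an analogue for faces of every codimension
(Theorem~\ref{faces}). It yields the face numbers of the extended Shi and Catalan
arrangements of all types. For the former, with $h_K=\sum_{i\notin K}c_i$,
\[
\sum_F t^{\operatorname{codim}F}=\sum_{K\subset\{0,\dots,n\}}
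(-t)^{\#K}(1+t)^{n+1-\#K}(mh_K+1)^n .
\]
In type $\mathbf A$ these numbers are known from \cite{A96,Eh,Le}. We know of no
earlier formula valid for all types.

We also answer the question on weights: a dominant weight $\mu$ is the weight of an
ideal if and only if $2\mu$ has multiplicity one in the lowest exterior power of
$\g\oplus\g$ in which it occurs (Theorem~\ref{weights}). In the last section, the
descriptions by weights, walls and minimal elements are extended to arbitrary Coxeter
groups.

\section{Notation and preliminaries}

\subs{Main notation}
The root system $\Delta\supset\Delta^+$ spans a Euclidean space $V$. The coroot and
coweight lattices are $Q^\vee\subset P^\vee$, so that $f=[P^\vee:Q^\vee]$. The Coxeter
number is $h=h_\varnothing$, and $\rho^\vee$ is the sum of the fundamental coweights.
We put $\Pi_K=\{\ap_i\mid i\in K\}$ and $[m]=\{1,\dots,m\}$. For $J\subset\Pi$, let
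$V_J=J^\perp$ and
\[
\gC_J=\{x\in V_J\mid(\ap,x)>0\ \ \forall\ap\in\Pi\setminus J\},\qquad
\gC=\gC_\varnothing .
\]
We write $J'\sim J$ for $W$-conjugate subsets of $\Pi$. This is equivalent to the
conjugacy of the corresponding Levi subalgebras. The coefficient of $x^a$ in a Laurent
series $F$ is $[x^a]F$.

\subs{Alcoves}\label{alc}
An \emph{affine root} is a function $x\mapsto(\gamma,x)-k$ with $\gamma\in\Delta$,
$k\in\Z$, and its zero set is $\gH_{\gamma,k}$. These hyperplanes form the \emph{affine
arrangement}, whose regions are the \emph{alcoves}. All faces are taken relatively
open. The \emph{wall roots} of an alcove are the $n+1$ affine roots that are positive
on it and vanish on its walls. Those of the fundamental alcove $\gA$ are
\[
a_0(x)=1+(\ap_0,x),\qquad a_i(x)=(\ap_i,x)\quad(i\ge1),\qquad
\text{and}\quad\textstyle\sum_{i=0}^nc_ia_i=1 .
\]
We often use the following standard facts. Up to sign, every affine root is a
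non-negative integer combination of the wall roots of a given alcove. A proper subset
$S$ of the wall roots cuts out a face of codimension $\#S$, and an affine root vanishes
at a point of this face if and only if it is a combination of elements of $S$.

The \emph{length} of an alcove is the number of hyperplanes separating it from $\gA$,
and a \emph{floor} is a wall that does so. An alcove or a region is \emph{dominant} if
it lies in $\gC$. Let $b$ be a wall root of a dominant alcove. Then $b(0)=0$ if and only
if $b\in\Pi$. Also, $b$ defines a floor if and only if $b(0)<0$, and then $-b(0)$ is the
\emph{height} of this floor.

\subs{Chains and regions}
Fix $m\ge1$. Let $\ce=(\ce_1\supset\dots\supset\ce_m)$ be a sequence of
{\sf ad}-nilpotent ideals with sets of roots $I_1\supset\dots\supset I_m$. It is a
(geometric) \emph{chain} if, whenever $\gamma,\gamma',\gamma+\gamma'\in\Delta^+$ and
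$i,j\in[m]$,
\begin{itemize}
\item[\sf(G1)] $\gamma\in I_i$ and $\gamma'\in I_j$ imply
$\gamma+\gamma'\in I_{\min(i+j,m)}$;
\item[\sf(G2)] $\gamma\notin I_i$, $\gamma'\notin I_j$ and $i+j\le m$ imply
$\gamma+\gamma'\notin I_{i+j}$.
\end{itemize}
The set of chains is $\AD^m$. A chain is \emph{strictly positive} if
$I_m\cap\Pi=\varnothing$. Its \emph{weight} is $|\ce|=\sum_k\sum_{\gamma\in I_k}\gamma$.
Its \emph{normalizer} is $\n_\g(\ce)=\bigcap_k\n_\g(\ce_k)$, which we write as
$\p(\Pi(\ce))$. Let $\AD^m\{\p\}$ be the set of chains with normalizer $\p$. Then
$N_J(m)=\#\{\ce\in\AD^m\mid J\subset\Pi(\ce)\}$ and
\begin{equation}\label{moeb}
\#\AD^m\{\p(J)\}=\sum_{J\subset J'\subset\Pi}(-1)^{\#(J'\setminus J)}N_{J'}(m).
\end{equation}

The arrangement $\Shi^m$ (resp.\ $\Cat^m$) consists of the $\gH_{\gamma,k}$ with
$\gamma\in\Delta^+$ and $-m<k\le m$ (resp.\ $|k|\le m$). The two have the same dominant
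regions. An alcove is \emph{minimal} if all its floors belong to $\Shi^m$. For a
dominant alcove this means that $b(0)\ge-m$ for all wall roots $b$. A dominant alcove is
\emph{maximal} if $b(0)\le m$ for all wall roots $b$. We need the following known
results; for $m=1$ they go back to Shi, Cellini--Papi and Sommers, see
\cite{Shi,CP,So}.

\begin{thm}\label{known}
{\sf(i)} {\rm\cite[Theorem 3.6]{A05}} The dominant regions of $\Shi^m$ are in bijection
with $\AD^m$. The region $R_\ce$ consists of the $x\in\gC$ such that, for all
$k\in[m]$, $(\gamma,x)>k$ if $\gamma\in I_k$ and $(\gamma,x)<k$ if $\gamma\notin I_k$.

{\sf(ii)} {\rm\cite[Sect.~11]{Th}, \cite[Theorem 3.11]{A05}} Every region of $\Shi^m$
contains exactly one minimal alcove. A dominant region and its minimal alcove have the
same floors.

{\sf(iii)} {\rm\cite{AT}} $R_\ce$ contains exactly one maximal alcove if $\ce$ is
strictly positive, and none otherwise.
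\end{thm}

A chain is \emph{minimax} if its minimal alcove is maximal. For $m=1$, the floors of
$R_\ce$ are the $\gH_{\gamma,1}$, where $\gamma$ runs over the generators of $\ce$.

\section{The weight and normalizer of a chain}

For $m=1$, the next theorem is due to Panyushev \cite[Sect.~2, 3]{P}. We treat the
minimal and maximal alcoves by one local argument.

\begin{thm}\label{norm}
For $\ce\in\AD^m$ and $\ap\in\Pi$, the following are equivalent:
\begin{itemize}
\item[\sf(a)] $\ap\in\Pi(\ce)$;
\item[\sf(b)] $(|\ce|,\ap)=0$;
\item[\sf(c)] $\gH_{\ap,0}$ is a wall of $R_\ce$;
\item[\sf(d)] $\ap$ is a wall root of the minimal alcove of $R_\ce$.
\end{itemize}
If $\ce$ is strictly positive, then ``minimal'' may be replaced by ``maximal'' in
{\sf(d)}.
\end{thm}

\begin{proof}
By \cite[Theorem 2.4]{P}, $(|\ce_k|,\ap)\ge0$, with equality exactly when $\g_{-\ap}$
normalizes $\ce_k$. Hence (a)$\Leftrightarrow$(b).

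Assume (a). Then each $I_k$ is stable under the reflection $s_\ap$; in particular,
$\ap\notin I_1$. Since $s_\ap$ permutes $\Delta^+\setminus\{\ap\}$, for $x\in R_\ce$
the point $(x+s_\ap x)/2\in\gH_{\ap,0}$ satisfies all the inequalities defining $R_\ce$
except $(\ap,\cdot)>0$. This gives (c). Conversely, if $x'$ is a generic point of the
facet of $R_\ce$ in $\gH_{\ap,0}$, then $I_k=\{\gamma\in\Delta\mid(\gamma,x')>k\}$. As
$(\ap,x')=0$, this gives (a).

Clearly (d) implies (c). Assume (c), and let $A$ be a shortest alcove in $R_\ce$ having
$\ap$ as a wall root. Suppose that $b(0)<-m$ for some wall root $b$ of $A$. Then
$n\ge2$, since $A=\gA$ for $n=1$, so $\ap$ and $b$ cut out a face $G$ of codimension two.
Every hyperplane through $G$ other than $\gH_{\ap,0}$ is defined by an affine root
$p\ap+qb$ with $p\ge0$, $q\ge1$, whose value at $0$ is less than $-m$. Such a hyperplane
is not in $\Shi^m$, and it separates $A$ from $\gA$. Let $A'$ be the alcove opposite to
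$s_\ap A$ at $G$. It is separated from $A$ by precisely these hyperplanes. Thus $A'$
lies in $R_\ce$, has the wall root $\ap$, and is shorter than $A$. This contradiction
shows that $A$ is minimal.

If $\ce$ is strictly positive, then $R_\ce$ is bounded and we may take $A$ longest
instead. A wall root with $b(0)>m$ would make $A'$ longer, so $A$ is maximal.
\end{proof}

We now determine which weights occur. Let $E=\bigwedge(\g t\oplus\dots\oplus\g t^m)$ be
graded by the degree in $t$. For $m=1$ this is $\bigwedge\g$ with the usual grading.
Call a weight of a graded $\g$-module \emph{rigid} if it has multiplicity one in the
lowest homogeneous component in which it occurs.

\begin{thm}\label{weights}
A dominant weight $\mu$ equals $|\ce|$ for some $\ce\in\AD^m$ if and only if $2\mu$ is a
rigid weight of $E\otimes E$. In this case $\ce$ is unique. If $\g$ is simply laced, it
is equivalent to require that $\mu$ be a rigid weight of $E$.
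\end{thm}

\begin{proof}
For $\Phi\subset\Delta\times[m]$, let $|\Phi|$ and $\deg\Phi$ be the sums of the first
and of the second components of its elements. The space $E$ has a basis of monomials in
root vectors and Cartan elements, and a monomial of least degree for its weight has no
Cartan factors. So $\mu$ is rigid in $E$ if and only if there is a unique $\Phi$ of
least degree with $|\Phi|=\mu$. The same holds for $E\otimes E$ and pairs
$(\Phi,\Psi)$.

Let $\ce\in\AD^m$ and $x\in R_\ce$. The function
\[
\Phi\mapsto\deg\Phi-(|\Phi|,x)=\sum_{(\gamma,k)\in\Phi}\bigl(k-(\gamma,x)\bigr)
\]
attains its minimum only at $\{(\gamma,k)\mid\gamma\in I_k\}$. Hence $|\ce|$ is rigid in
$E$, $2|\ce|$ is rigid in $E\otimes E$, and $|\ce|$ determines $\ce$.

Conversely, let $2\mu$ be rigid in $E\otimes E$. By symmetry, the unique pair of least
degree has the form $(\Phi,\Phi)$. Therefore $|\Phi|=\mu$ and
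\begin{equation}\label{uniq}
\text{no other set of weight $\mu$ has degree at most $\deg\Phi$.}
\end{equation}
Put $I_k=\{\gamma\mid(\gamma,k)\in\Phi\}$ and fix $\ap\in\Pi$. A \emph{raising} replaces
$(\gamma,k)\in\Phi$ by $(\gamma+\ap,k)$ if $\gamma+\ap\in\Delta\setminus I_k$, and
deletes it if $\gamma+\ap=0$. A \emph{lowering} is defined in the same way with $-\ap$.
Suppose that a raising is possible but no lowering is. Then each $I_k$ meets each
$\ap$-string in $\Delta\cup\{0\}$ in an initial segment, and one of these segments is
non-empty and proper. This gives $(\mu,\ap)<0$, which is false. So, if a raising is
possible, we may apply it to the first copy of $\Phi$ and a lowering to the second,
contrary to rigidity. Hence no raising is possible for any $\ap\in\Pi$. It follows that
$I_k$ contains no negative roots and is the set of roots of an {\sf ad}-nilpotent ideal.

If $I_{k+1}\not\subset I_k$, we can replace some $(\gamma,k+1)$ by $(\gamma,k)$. If
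{\sf(G1)} fails, we can replace $(\gamma,i),(\gamma',j)$ by
$(\gamma+\gamma',\min(i+j,m))$. If {\sf(G2)} fails, we can replace
$(\gamma+\gamma',i+j)$ by $(\gamma,i),(\gamma',j)$. Each of these contradicts
\eqref{uniq}. Thus the $I_k$ form a chain of weight $\mu$.

Finally, let $\g$ be simply laced and $\mu$ rigid in $E$, so that \eqref{uniq} holds for
some $\Phi$. The $\ap$-strings other than $\{-\ap,0,\ap\}$ have at most two elements.
Hence any raising and any lowering can be applied to $\Phi$ simultaneously, and the
result contradicts \eqref{uniq}. The rest of the argument is unchanged.
\end{proof}

The uniqueness for $m=1$ is Kostant's \cite[Theorem 7]{Ko}. If there are two root
lengths, the doubling is necessary: the dominant short root is rigid in $E$ but is not
the weight of a chain.

\section{A geometric description of normalizers and faces}

For $z\in P^\vee$, let $v_z\in W$ be the element for which the alcove
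$A_z=v_z^{-1}(\gA-z)$ is dominant. The wall roots of $A_z$ are
\begin{equation}\label{walls}
b_i(x)=a_i(v_zx+z)=(v_z^{-1}\ap_i,x)+a_i(z),\qquad 0\le i\le n .
\end{equation}
Put $K(z)=\{i\mid a_i(z)=0\}$. Restricted to $Q^\vee$, the map $z\mapsto A_z$ is the
parametrization used in \cite{CP,A05}. The passage to $P^\vee$ is a standard device,
cf.~\cite{LP}. For $m=1$, the first equality in (ii) below is contained in
\cite[Sect.~3]{P} and \cite[Sect.~3]{R1}.

\begin{prop}\label{points}
{\sf(i)} Every dominant alcove equals $A_z$ for exactly $f$ points $z\in P^\vee$.

{\sf(ii)} Let $A_z$ be the minimal or the maximal alcove of $R_\ce$, and let $\lambda$
be the dominant $W$-conjugate of $\rho^\vee-hz$. Then
\[
\Pi(\ce)=v_z^{-1}\Pi_{K(z)}=\{\ap\in\Pi\mid(\ap,\lambda)=1\}.
\]
\end{prop}

\begin{proof}
(i) The group $W\ltimes P^\vee$ permutes the alcoves, and its subgroup $W\ltimes Q^\vee$
of index $f$ is simply transitive. So a dominant alcove equals $v^{-1}(\gA-z)$ for
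exactly $f$ pairs $(v,z)$, and $v=v_z$ in each of them.

(ii) The first equality follows from Theorem~\ref{norm} and \eqref{walls}. All the $b_i$
take the value $1/h$ at $\lambda/h\in A_z$. A simple root is a non-negative integer
combination of the $b_i$, so it takes the value $1/h$ if and only if it is one of them.
\end{proof}

Next we pass to a face $\gC_J$, where $J\ne\Pi$. Its \emph{regions} (resp.\
\emph{cells}) are the connected components that remain after removing the
$\gH_{\gamma,k}$ with $k\in[m]$ (resp.\ $k\ge1$). Call a cell \emph{low} if each of its
facets whose affine span strictly separates the cell from $0$ in $V_J$ lies in some
$\gH_{\gamma,k}$ with $k\in[m]$.

\begin{lem}\label{cells}
The number of regions of $\gC_J$ and the number of low cells both equal $N_J(m)$.
\end{lem}

\begin{proof}
A region of $\gC_J$ lies in the closure of exactly one $R_\ce$, and
$I_k=\{\gamma\in\Delta\mid(\gamma,x)>k\}$ for each of its points $x$. So it is determined
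by $\ce$, and $J\subset\Pi(\ce)$. Every $\ce$ with $J\subset\Pi(\ce)$ arises, since by
Theorem~\ref{norm} the set $J$ cuts out a face of the minimal alcove of $R_\ce$, and
this face is a cell.

The alcoves around a cell form an orbit of the parabolic subgroup $W_J$. Exactly one of
them is dominant. In this way the cells correspond to the dominant alcoves having $J$
among their wall roots. The facets of the cell correspond to the other wall roots $b$,
and such a facet separates the cell from $0$ when $b(0)<0$. The affine roots vanishing
on the facet but not on the cell have the form $\pm(qb+\sum_{\ap\in J}p_\ap\ap)$ with
$q\ge1$. Hence the cell is low if and only if the alcove is minimal, and
Theorem~\ref{norm} applies.
\end{proof}

Theorem~\ref{norm} says that certain walls of a region are visible on its minimal
alcove. We extend this to all faces. Let $\gS$ be $\Shi^m$ or $\Cat^m$, and call an
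alcove \emph{$\gS$-minimal} if all its floors belong to $\gS$. Every region of $\gS$
contains exactly one such alcove. For $\Cat^m$ this follows from the dominant case,
because the condition that $b(0)\ge-m$ for all wall roots is $W$-invariant.

\begin{thm}\label{faces}
The faces of $\gS$ of codimension $k$ are in bijection with the pairs consisting of an
$\gS$-minimal alcove $A$ and a set $S$ of $k$ floors of $A$. The pair $(A,S)$ goes to
the face of $\gS$ containing the face of $A$ cut out by $S$.
\end{thm}

\begin{proof}
Put $o=\rho^\vee/h$ for $\Shi^m$ and $o=0$ for $\Cat^m$. An affine root $b$ defines a
hyperplane of $\gS$ if and only if $|b(o)|\le m$. The wall roots of floors are
non-positive at $o$. Therefore:

\smallskip
$(*)$ \emph{if the wall roots $b_j$ define floors of one alcove, and an affine root
$\sum p_jb_j$ with $p_j\in\Z_{\ge0}$ defines a hyperplane of $\gS$, then so does every
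$b_j$ with $p_j>0$.}
\smallskip

For a face $G$ of the affine arrangement, let $A(G)$ be the alcove around $G$ that is
separated from $\gA$ by all hyperplanes through $G$. It is the unique longest alcove
around $G$. Since $\sum c_ia_i=1$, every alcove has a wall that is not a floor. Hence the
faces $G$ with $A(G)=A$ correspond to the sets of floors of $A$. If $A(G)$ is
$\gS$-minimal, then its walls through $G$ belong to $\gS$, so $G$ is open in the face of
$\gS$ containing it. It remains to show that every face $F$ of $\gS$ contains exactly one
$G$ with $A(G)$ $\gS$-minimal.

The region of $\gS$ containing $A(G)$ depends only on $F$. So $F$ determines $A(G)$. It
then determines $G$, as distinct faces of a simplex have distinct affine spans.

For the existence, choose $G$ open in $F$ with $A=A(G)$ as short as possible. The
hyperplanes of $\gS$ through $G$ intersect in the affine span of $G$. So each wall root
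of $A$ vanishing on $G$ occurs in the expansion of one of them, and by $(*)$ all walls
of $A$ through $G$ belong to $\gS$. Suppose that some other floor of $A$ does not. It
cuts out a facet $G'$ of $G$, and $A(G')=A$. By $(*)$, each hyperplane of $\gS$ through
$G'$ contains $G$, whence $G'\subset F$. Let $G''$ be the face that is open in $F$ and
adjacent to $G$ across $G'$. Then $A(G'')$ is an alcove around $G'$ different from $A$,
so it is shorter than $A$. This is a contradiction.
\end{proof}

Let $W_K\subset W$ be generated by the reflections in the roots of $\Pi_K$.

\begin{cor}
The polynomial $\sum_Ft^{\operatorname{codim}F}$, where $F$ runs over all faces, equals
\begin{align*}
&\sum_{K\subset\{0,\dots,n\}}(-t)^{\#K}(1+t)^{n+1-\#K}(mh_K+1)^n&&\text{for }\Shi^m,\\
&\frac1f\sum_{K\subsetneq\{0,\dots,n\}}t^{\#K}\,\frac{\#W}{\#W_K}\;
[x]\prod_{i\notin K}\frac{(1+t)x^{-mc_i}-t}{1-x^{c_i}}&&\text{for }\Cat^m.
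\end{align*}
\end{cor}

\begin{proof}
For $w\in W\ltimes Q^\vee$, the wall roots of $w^{-1}\gA$ are the $a_i\circ w$. The
$i$-th wall is a floor when $a_i<0$ on $w\gA$, and this floor belongs to $\Shi^m$ when
$a_i>-m$ on $w\gA$. By Theorem~\ref{faces}, we must sum $\prod_i(1+t-t\chi_i)$ over the
alcoves in the simplex $\{a_i>-m\ \forall i\}$, where $\chi_i$ is the indicator of
$a_i>0$. Expand the product. The alcoves with $\chi_i=1$ for all $i\in K$ fill a
translate of $(mh_K+1)\gA$, so there are $(mh_K+1)^n$ of them.

The $\Cat^m$-minimal alcoves are the $uA$, where $u\in W$ and $A$ is the minimal alcove
of some $R_\ce$. The floors of $uA$ are the images of the floors of $A$ and of those
$\gH_{\ap,0}$, $\ap\in\Pi(\ce)$, for which $u\ap<0$. If $A$ has $r$ floors, then $\ce$
contributes $(1+t)^r\sum_{J\subset\Pi(\ce)}t^{\#J}\,\#W/\#W_J$. By
Proposition~\ref{points}, we may divide by $f$ and sum over the pairs $(z,K)$ with
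$K\subset K(z)$ and $a_i(z)\ge-m$ for all $i$. The coordinates $y_i=a_i(z)$ identify
$P^\vee$ with the set of integer solutions of $\sum c_iy_i=1$, and each negative $y_i$
has weight $1+t$. This gives the second formula.
\end{proof}

\begin{exa}
The face numbers of $\Shi^1$, in order of increasing codimension, are $49,70,22$ for
$\mathbf G_2$ and $28561,\,76226,\,70802,\,26112,\,2976$ for $\mathbf F_4$. Both
alternating sums equal $1$, as they must.
\end{exa}

\section{On chains with a prescribed normalizer}

For $J\subset\Pi$ and a Laurent series $\varphi$, put
\[
Z_J(\varphi)=\frac1f\sum_{K\sim J}\ \prod_{i\notin K}\varphi(x^{c_i}).
\]
For $\ce\in\AD^m$, let $r_k(\ce)$ be the number of floors of $R_\ce$ of height $k$.

\begin{thm}\label{main}
For every simple $\g$, every $J\subset\Pi$ and every $m\ge1$:
\begin{itemize}
\item[\sf(i)] $\displaystyle\sum_{J'\sim J}\ \sum_{\ce\in\AD^m\{\p(J')\}}
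t_1^{r_1(\ce)}\cdots t_m^{r_m(\ce)}
=[x]\,Z_J\Bigl(\sum_{k=1}^mt_kx^{-k}+\frac x{1-x}\Bigr)$;
\item[\sf(ii)] the number of strictly positive chains with $\Pi(\ce)\sim J$ is
$[x^{-1}]\,Z_J\bigl(\frac{x^{-m}}{1-x}-1\bigr)$;
\item[\sf(iii)] the number of minimax chains with $\Pi(\ce)\sim J$ is
$[x]\,Z_J\bigl(\sum_{k=1}^m(x^k+x^{-k})\bigr)$;
\item[\sf(iv)] $\displaystyle\sum_{J'\sim J}N_{J'}(m)=\frac1f\sum_{K\sim J}
[x^{mh_K+1}]\prod_{i\notin K}\frac1{1-x^{c_i}}$.
\end{itemize}
\end{thm}

\begin{proof}
We again use the coordinates $y_i=a_i(z)$ on $P^\vee$, subject to $\sum c_iy_i=1$. By
\eqref{walls}, the alcove $A_z$ is minimal when all $y_i\ge-m$, and maximal when all
$y_i\le m$. Its floors of height $k$ correspond to the $i$ with $y_i=-k$. By
Proposition~\ref{points}, each alcove occurs $f$ times, and in both cases
$\Pi(\ce)\sim J$ if and only if $K(z)\sim J$.

Fix $K=K(z)$, so that $y_i=0$ exactly for $i\in K$. Letting the other $y_i$ run over the
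non-zero integers $\ge-m$ gives (i). Letting them run over the non-zero integers
$\le m$, and changing all signs, gives (ii). Imposing both bounds gives (iii). In (iv)
we count the pairs $(\ce,J')$ with $J\sim J'\subset\Pi(\ce)$. They come from the pairs
$(z,K)$ with $K\subset K(z)$ and $K\sim J$, so the $y_i$ with $i\notin K$ now run over
all integers $\ge-m$.
\end{proof}

\begin{exa}
Let $\g=\mathbf E_6$, $m=1$ and $\#J=1$. The summands in (iv) with $K=\{i\}$ are $537$,
$681$, $630$ for $c_i=1,2,3$. Hence
$\sum_{\ap\in\Pi}N_{\{\ap\}}(1)=(3\cdot537+3\cdot681+630)/3=1428$. This agrees with the
computed values $197,201,255,323,255,197$ in \cite{R2}.
\end{exa}

As the example shows, $N_J$ is not constant on conjugacy classes. We turn to a single
$J\ne\Pi$ and put $s=n-\#J$. Let $W(J)$ be the set of $v\in W$ such that $v(J)=\Pi_K$
for some $K$. For such $v$ and $K$, put $\varepsilon_v=1/h_K$ and note that
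$h_K\ge s+1\ge2$. Let $p_K$ be the point with $a_i(p_K)=0$ for $i\in K$ and
$a_i(p_K)=\varepsilon_v$ for $i\notin K$. Define
\[
\Lambda_v=(v^{-1}p_K+P^\vee)\cap V_J,\qquad
D_v=\{x\in\overline{\gC_J}\mid(v^{-1}\ap_i,x)\le1,\ 0\le i\le n\}.
\]
Let $N^0_J(m)$ be the number of strictly positive chains in $\AD^m$ normalized by
$\p(J)$, and set $N^0_J(0)=0$.

\begin{thm}\label{recip}
For $J\ne\Pi$ and $m\ge1$,
\[
N_J(m)=\frac1f\sum_{v\in W(J)}\#\bigl(\Lambda_v\cap(m+\varepsilon_v)D_v\bigr).
\]
Both $N_J(m)$ and $\#\AD^m\{\p(J)\}$ are quasi-polynomials in $m$ of degree $s$, with
period dividing $\ell=\operatorname{lcm}(c_0,\dots,c_n)$. Moreover,
\[
N_J(-m)=(-1)^sN_J^0(m-1)\qquad(m\ge1).
\]
\end{thm}

\begin{proof}
By \eqref{walls}, $J$ consists of wall roots of $A_z$ if and only if $v_z(J)=\Pi_K$ for
some $K\subset K(z)$. Fix $v\in W(J)$ and the corresponding $K$. The map
$z\mapsto x=v^{-1}(p_K-z)$ identifies $\{z\in P^\vee\mid K\subset K(z)\}$ with
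$\Lambda_v$, and
\begin{equation}\label{shift}
(v^{-1}\ap_i,x)=\varepsilon_v-a_i(z)\qquad(i\notin K).
\end{equation}
The point $x$ lies in the face of the alcove $v^{-1}(\gA-z)$ cut out by its wall roots
$J$. So $x$ is not orthogonal to any root of $\Pi\setminus J$, and
\begin{equation}\label{dom}
v=v_z\iff x\in\gC_J\iff x\in\overline{\gC_J}.
\end{equation}
The first formula follows from \eqref{shift}, \eqref{dom} and
Proposition~\ref{points}.

We use Ehrhart theory in the following form. Let $D$ be an $s$-dimensional polytope such
that $\ell D$ has its vertices in a lattice of rank $s$, let $\Lambda$ be a rational
translate of that lattice, and let $0<\varepsilon<1$ be rational. Then
$L(m)=\#(\Lambda\cap(m+\varepsilon)D)$, $m\ge0$, is a quasi-polynomial of degree $s$ with
period dividing $\ell$, and
\[
(-1)^sL(-m)=\#\bigl((-\Lambda)\cap(m-\varepsilon)\operatorname{int}D\bigr)
\qquad(m\ge1).
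\]
This is Stanley's reciprocity theorem for the cone over $D$ and the coset
$\Lambda\times(\varepsilon+\Z)$, see \cite{St} and \cite[Ch.~4]{BR}. The vertices of
$D_v$ are vertices of the affine arrangement, so they lie in $\frac1\ell P^\vee$. Each
$\Lambda_v$ is empty or a translate of $P^\vee\cap V_J$, and $\Lambda_1\ne\varnothing$.
Together with \eqref{moeb}, this proves the second assertion.

By \eqref{shift}, $(-1)^sfN_J(-m)$ is the number of pairs $(v,z)$ as above for which
$-x\in\gC_J$ and $a_i(z)\le m-1$ for all $i$. For $m=1$ there are none, since
$\sum c_ia_i=1$. Let $w_0$ and $w_J$ be the longest elements of $W$ and $W_J$, and put
$J^*=-w_0J$ and $v^*=vw_Jw_0$. Then $v\mapsto v^*$ is a bijection $W(J)\to W(J^*)$ with
$v^*(J^*)=v(J)$, and $(v^*)^{-1}(p_K-z)=-w_0x$. By \eqref{dom} for $J^*$, the condition
$-x\in\gC_J$ says that $v^*=v_z$. So, for $m\ge2$, we are counting the $z$ for which
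$A_z$ is maximal with respect to $m-1$ and has $J^*$ among its wall roots. Their number
is $fN^0_{J^*}(m-1)$. Finally, $N^0_{J^*}=N^0_J$, because $-w_0$ preserves $\Delta^+$.
\end{proof}

\section{The case of the classical Lie algebras}

Let $J\ne\Pi$ and $s=n-\#J$, and number the simple roots as in Bourbaki. For
$\mathfrak{so}_{2n}$ we may assume, applying a diagram automorphism, that $\ap_n\in J$
implies $\ap_{n-1}\in J$. In types $\mathbf B,\mathbf C,\mathbf D$, the standard
coordinates on $V_J$ form consecutive blocks with values $x_1,\dots,x_s$, followed by a
block of zeros if $\ap_n\in J$. Let $T\subset[s]$ be the set of $i$ for which the $i$-th
block has size at least $2$. For a power series $F$ in $u$, put
\[
\langle F\rangle_r=[u^r]\,(1-mu)(1+u)^{(m+1)r-1}F .
\]
We also write $B=1+u$ and $P_e=1-(m-e+qe)u$. By \eqref{moeb}, the next theorem
determines $\#\AD^m\{\p\}$ for every $\p$. The numbers for $m=1$ were found in
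\cite{P,R1}.

\begin{thm}\label{class}
{\sf(i)} For $\mathfrak{sl}_{n+1}$, we have $N_J(m)=\frac1{s+1}\binom{(m+1)(s+1)}s$.

{\sf(ii)} For $\mathfrak{sp}_{2n}$, the number $N_J(m)$ equals $\binom{(m+1)s}s$ if
$\ap_n\notin J$, and $\binom{(m+1)s+\lceil m/2\rceil}s$ if $\ap_n\in J$.

{\sf(iii)} For $\mathfrak{so}_{2n+1}$, and for $\mathfrak{so}_{2n}$ with $\ap_n\in J$,
\[
N_J(m)=\binom{(m+1)s}s+\sum_{i\in T}\sum_{k=1}^{\lceil m/2\rceil}
[q^{s-i}]\Bigl\langle\frac{uB^k}{P_{2k-1}}\Bigr\rangle_s .
\]

{\sf(iv)} For $\mathfrak{so}_{2n}$ with $\ap_n\notin J$, we have $N_J(m)=m+1$ if $s=1$.
If $s\ge2$, then $N_J(m)=X_0$ for $s\in T$ and $N_J(m)=X_0+X_1$ for $s\notin T$, where
\begin{multline*}
X_\eta=\binom{m(s-1)+s-\eta}s+\sum_{i\in T}\sum_{e=1}^m[q^{s-i}]
\Bigl\langle\frac{qB^{\lfloor(e+3-\eta)/2\rfloor}+(1-q)B^{e+1}}{P_e}\Bigr\rangle_{s-1}\\
+\sum_{\substack{i,j\in T\\ i<j}}\ \sum_{\substack{1\le e'<e\le m\\ e-e'\ \mathrm{odd}}}
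\binom{s-i-1}{s-j}(e-e')^{j-i-1}(e')^{s-j}
\Bigl\langle\frac{u^{s-i}B^{(e+e'+1)/2}}{(1-(m-e)u)^{s-i}}\Bigr\rangle_{s-1}.
\end{multline*}
\end{thm}

\begin{proof}
In (i), and in (ii) with $\ap_n\notin J$, the non-zero restrictions of the roots to $V_J$
form a root system of type $\mathbf A_s$ or $\mathbf C_s$. By Lemma~\ref{cells},
$N_J(m)$ is then the total number of chains for that system, which
Theorem~\ref{main}(iv) gives. In the other cases the restrictions are, up to sign, the
$x_i\pm x_j$, the $2x_i$ with $i\in T$, and, except in (iv), all the $x_i$. For
$\mathfrak{sp}_{2n}$ one has to read $T=[s]$ here. We count the low cells.

\emph{Step 1: cells as sequences.} Cut the cone $x_1>\dots>x_s>0$ by all the hyperplanes
$x_i\pm x_j\in\Z$ and $2x_i\in\Z$. A generic positive number is uniquely $|\nu+d|$ with
$\nu\in\Z$ and $0<d<\frac12$. So the resulting simplices are indexed by
$(\nu_1,\dots,\nu_s)\in\Z^s$: the coordinates of their points are the numbers
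$|\nu_j+d_j|$, where $0<d_1<\dots<d_s<\frac12$, arranged in decreasing order. Let
$\pi(j)$ be the position of $|\nu_j+d_j|$. The facets of the simplex are as follows.
\begin{itemize}
\item The facet $d_j=d_{j+1}$ lies in a hyperplane
$\pm x_{\pi(j+1)}\pm x_{\pi(j)}=\nu_{j+1}-\nu_j$. It separates the simplex from $0$
when $\nu_{j+1}>\nu_j$.
\item The facet $d_1=0$ lies in $x_{\pi(1)}=|\nu_1|$ and separates when $\nu_1>0$.
Crossing it inside the cone changes $\nu_1$ to $-\nu_1$.
\item The facet $d_s=\frac12$ lies in $2x_{\pi(s)}=|2\nu_s+1|$ and separates when
$\nu_s<0$. Crossing it changes $\nu_s$ to $-1-\nu_s$.
\end{itemize}
Neither crossing changes $\pi$. The cells are obtained by erasing the last facet if
$\pi(s)\notin T$ and, in case (iv), the facet $d_1=0$ if $\pi(1)\notin T$. Represent a
cell by its simplex with $\nu_s\ge0$ in the former event and $\nu_1\le0$ in the latter.
This choice maximizes all the differences $\nu_{j+1}-\nu_j$ within the cell.

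Call a sequence of integers a \emph{walk} if all its increments are at most $m$. The low
cells meeting the cone thus correspond to the walks $(\nu_1,\dots,\nu_s)$ such that
\begin{equation}\label{end}
\nu_s\ge0,\quad\text{or}\quad\nu_s=-k\ \text{ with }\ 1\le2k-1\le m,\ \pi(s)\in T,
\end{equation}
and such that $\nu_1\le m$ in cases (ii) and (iii), while in case (iv)
\begin{equation}\label{start}
\nu_1\le0,\quad\text{or}\quad\nu_1=a\ \text{ with }\ 1\le2a\le m,\ \pi(1)\in T .
\end{equation}
The cone equals $\gC_J$, except in (iv) with $s\notin T$, where $\gC_J$ is given by
$x_1>\dots>x_{s-1}>|x_s|$. There the walks with $\nu_1\ne0$ count twice.

If $\nu_s=-k<0$, then $s-\pi(s)$ is the number of terms in the \emph{window}
$[-k+1,k-1]$, which contains $2k-1$ integers. If $\nu_1=a>0$, then $s-\pi(1)$ is the
number of terms in the window $[-a,a-1]$, which contains $2a$ integers.

\emph{Step 2: counting walks.} Give each step the weight $\tau$, and let $u$ be the
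power series with $u=\tau(1+u)^{m+1}$. By Lagrange inversion,
$[\tau^r]F(u)=\langle F\rangle_r$. In particular,
$[\tau^r]\,B^{l+1}/(1-mu)=\binom{(m+1)r+l}r$.

If $b-a\le m$, there are $\binom{(m+1)r+a-b-1}{r-1}$ walks from $a$ to $b$ with $r\ge1$
steps, so their generating function is $uB^{a-b}/(1-mu)$. Now give each intermediate
visit to an integer $c$ the weight $1+y_c$. Assume that $a$, $b$ and the support of $y$
lie in an interval of length $m$. Expanding the weights amounts to marking some of the
visits. We cut the walk at the marked visits. The powers of $B$ telescope, and the
generating function becomes
\begin{equation}\label{w1}
\frac{uB^{a-b}}{1-(m+\sum_cy_c)u}.
\end{equation}

If $c\ge-m$, there are $\binom{(m+1)r+c}r$ walks with $r\ge1$ steps from $c$ to a
non-negative integer. Allowing $r=0$, their generating function is
$B^{c+1}/(1-mu)-\delta_c$, where $\delta_c=1$ for $c<0$ and $\delta_c=0$ otherwise. Let
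$0\le a\le e\le m$, and consider the walks from $a$ to a non-negative integer, each term
in $[a-e,a-1]$ having the weight $q=1+y$. Cutting at the last marked visit and using
\eqref{w1}, we get
\begin{equation}\label{w2}
\frac{B^{a+1}}{1-mu}+\sum_{c=a-e}^{a-1}\frac{yuB^{a-c}}{P_e}
\Bigl(\frac{B^{c+1}}{1-mu}-\delta_c\Bigr)=\frac{qB^{a+1}+(1-q)B^{e+1}}{P_e}.
\end{equation}

\emph{Step 3: cases {\rm(ii)} and {\rm(iii)}.} Prefix $\nu_0=0$ to the walk. In (ii),
condition \eqref{end} reads $\nu_s\ge-\lceil m/2\rceil$, which gives the stated binomial
coefficient. In (iii), the walks with $\nu_s\ge0$ give the first term. Those with
$\nu_s=-k$ are counted by \eqref{w1}, with $y_c=q-1$ on the window.

\emph{Step 4: case {\rm(iv)}.} It suffices to show that $X_\eta$ counts the walks
satisfying \eqref{end} and \eqref{start}, with $\nu_1\le0$ replaced by $\nu_1\le-\eta$.
The walks with $\nu_1\le-\eta$ and $\nu_s\ge0$ give the binomial coefficient.

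The walks with $\nu_1=a>0$ and $\nu_s\ge0$ are counted by \eqref{w2} with $e=2a$. To
those with $\nu_1\le-\eta$ and $\nu_s=-k<0$, apply $\nu_j\mapsto-\nu_{s+1-j}-\eta$. They
are then counted by \eqref{w2} with $e=2k-1$ and $a=k-\eta$. These two families give the
second term.

Finally, let $\nu_1=a>0$ and $\nu_s=-k<0$, and write $\{2a,2k-1\}=\{e,e'\}$ with $e>e'$.
The two windows are nested, and the end with the larger window has the smaller position.
The two positions are $i<j$ exactly when $s-j$ intermediate terms lie in the smaller
window and $j-i-1$ more lie in the larger one. Give these terms the weights $q'$ and $q$,
respectively. Both ends and both windows lie in $[-\lceil m/2\rceil,\lfloor m/2\rfloor]$,
so \eqref{w1} applies and yields
\[
\frac{uB^{(e+e'+1)/2}}{1-(m-e)u-q(e-e')u-q'e'u}.
\]
The coefficient of $q^{j-i-1}(q')^{s-j}$ gives the third term.
\end{proof}

\begin{exa}
For $\mathfrak{so}_8$ and $m=2$, we get $N_{\{\ap_1\}}=38+22=60$,
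$N_{\{\ap_2\}}=49+29=78$ and $N_{\{\ap_3\}}=60$. The equality of the first and third
values is required by triality. The total $3\cdot60+78=258$ agrees with
Theorem~\ref{main}(iv), which gives $(4\cdot203+220)/4$.
\end{exa}

\section{Some remarks on other Coxeter groups}

Although there is no longer a Lie algebra, Theorem~\ref{norm} makes sense for any Coxeter
group of finite rank. Let $\Phi$ be its root system in the geometric representation, with
$(\beta,\beta)=1$ for all roots, and put $N(w)=\Phi^+\cap w(\Phi^-)$. A positive root
$\beta$ \emph{dominates} $\beta'$ if every $N(w)$ containing $\beta$ contains $\beta'$.
Let $d(\beta)$ be the number of other positive roots dominated by $\beta$, and let
$\Sigma(w)=\{\beta\in N(w)\mid d(\beta)<m\}$. The fibres of $\Sigma$ are the \emph{Shi
regions}. We use three known facts, in which $\ap$ is a simple root and
$\beta\in\Phi^+\setminus\{\ap\}$.
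\begin{itemize}
\item If $(\beta,\ap)\ge1$, then $\beta$ dominates $\ap$ \cite{BH}.
\item If $(\beta,\ap)>-1$, then $d(s_\ap\beta)\le d(\beta)$ \cite{Fu}.
\item Each Shi region has a unique shortest element $w$, and $N(w)$ is the set of roots
in the cone spanned by $\Sigma(w)$ \cite[Theorem 1.1]{DFHM}.
\end{itemize}

\begin{thm}
Let $w$ be the shortest element of a Shi region $R$, and let $\ap\notin N(w)$ be a simple
root. The following are equivalent:
\begin{itemize}
\item[\sf(a)] $s_\ap\Sigma(w)=\Sigma(w)$;
\item[\sf(b)] $\sum_{\beta\in\Sigma(w)}(\beta,\ap)=0$;
\item[\sf(c)] $v^{-1}\ap$ is a simple root for some $v\in R$;
\item[\sf(d)] $w^{-1}\ap$ is a simple root.
\end{itemize}
\end{thm}

\begin{proof}
Let $\beta\in\Sigma(w)$ and $(\beta,\ap)>0$. Then $s_\ap\beta$ is positive and
$w^{-1}s_\ap\beta=w^{-1}\beta-2(\beta,\ap)w^{-1}\ap$ is negative, so
$s_\ap\beta\in\Sigma(w)$. Thus every positive term of the sum in (b) is cancelled by a
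negative one. No negative terms remain exactly when (a) holds.

If (a) holds, then $N(w)$ is $s_\ap$-stable, so $N(s_\ap w)=N(w)\cup\{\ap\}$. Hence
$s_\ap w=ws_{\ap'}$ for a simple root $\ap'$ with $w\ap'=\ap$. This is (d), and (d)
implies (c).

Assume (c), with $v\ap'=\ap$. Computing $N(s_\ap v)=N(vs_{\ap'})$ in two ways shows that
$N(v)$ is $s_\ap$-stable. If $\beta\in N(v)$ and $(\beta,\ap)\le-1$, then
$s_\ap\beta\in N(v)$ dominates $\ap$, although $\ap\notin N(v)$. Therefore
$d(s_\ap\beta)\le d(\beta)$ for all $\beta\in N(v)$, and $\Sigma(v)=\Sigma(w)$ is
$s_\ap$-stable.
\end{proof}

For an affine Weyl group and $R=R_\ce$, the set $\Sigma(w)$ consists of the normalized
roots $k\delta-\gamma$ with $\gamma\in I_k$, where $\delta$ is the null root. In that case
(a) says that $\g_{-\ap}\subset\n_\g(\ce)$.

\begin{thebibliography}{99}
\bibitem{A96} C.A. Athanasiadis, Characteristic polynomials of subspace arrangements and
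finite fields, \emph{Adv. Math.} {\bf122} (1996), 193--233.
\bibitem{A05} C.A. Athanasiadis, On a refinement of the generalized Catalan numbers for
Weyl groups, \emph{Trans. Amer. Math. Soc.} {\bf357} (2005), 179--196.
\bibitem{AT} C.A. Athanasiadis and E. Tzanaki, On the enumeration of positive cells in
generalized cluster complexes and Catalan hyperplane arrangements, \emph{J. Algebraic
Combin.} {\bf23} (2006), 355--375.
\bibitem{BR} M. Beck and S. Robins, \emph{Computing the continuous discretely}, Springer,
2007.
\bibitem{BH} B. Brink and R. Howlett, A finiteness property and an automatic structure for
Coxeter groups, \emph{Math. Ann.} {\bf296} (1993), 179--190.
\bibitem{CP} P. Cellini and P. Papi, ad-nilpotent ideals of a Borel subalgebra II,
\emph{J. Algebra} {\bf258} (2002), 112--121.
\bibitem{DFHM} M. Dyer, S. Fishel, C. Hohlweg and A. Mark, Shi arrangements and low
elements in Coxeter groups, arXiv:2303.16569.
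\bibitem{Eh} R. Ehrenborg, Counting faces in the extended Shi arrangement, \emph{Adv. in
Appl. Math.} {\bf109} (2019), 55--64.
\bibitem{Fu} X. Fu, The dominance hierarchy in root systems of Coxeter groups,
\emph{J. Algebra} {\bf366} (2012), 187--204.
\bibitem{Ko} B. Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras,
\emph{Topology} {\bf3} (1965), suppl.~2, 147--159.
\bibitem{LP} T. Lam and A. Postnikov, Alcoved polytopes II, in: \emph{Lie groups,
geometry, and representation theory}, Birkh\"auser, 2018.
\bibitem{Le} D. Levear, Bijections for faces of the Shi and Catalan arrangements,
arXiv:2008.02357.
\bibitem{P} D.I. Panyushev, Normalizers of ad-nilpotent ideals, arXiv:math/0402140.
\bibitem{R1} C. Righi, Ad-nilpotent ideals of a parabolic subalgebra, arXiv:math/0701679.
\bibitem{R2} C. Righi, Enumeration of ad-nilpotent ideals of parabolic subalgebras for
exceptional types, arXiv:0804.2404.
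\bibitem{Shi} J.-Y. Shi, Sign types corresponding to an affine Weyl group, \emph{J. London
Math. Soc.} {\bf35} (1987), 56--74.
\bibitem{So} E. Sommers, $B$-stable ideals in the nilradical of a Borel subalgebra,
\emph{Canad. Math. Bull.} {\bf48} (2005), 460--472.
\bibitem{St} R.P. Stanley, Combinatorial reciprocity theorems, \emph{Adv. Math.} {\bf14}
(1974), 194--253.
\bibitem{Th} M. Thiel, From Anderson to zeta, arXiv:1504.07363.
\end{thebibliography}
\end{document}
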